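\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pn}{\mathcal{P}(\N)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ld}{\underline{\mathrm{d}}}

\begin{document}
\title[Sumsets modulo analytic ideals]{Sumsets modulo analytic ideals: the density threshold and the exact complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

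\begin{abstract}
For an ideal $\I$ on the nonnegative integers, let $\Sigma(\I)$ be the family of sets which are not equal, modulo $\I$, to any nontrivial sumset. We prove that $\Sigma(\I)$ is comeager and has full measure whenever $\I$ is analytic and each of its members has lower density smaller than $1/3$. The constant is optimal, and the inequality must be strict. This extends a theorem of Bienvenu and Leonetti on Erd\H{o}s--Ulam ideals with nonincreasing weights. Beyond the threshold, we construct an Erd\H{o}s--Ulam ideal for which $\Sigma(\I)$ is meager but has full measure.

We also prove that $\Sigma(\cZ)$ is complete coanalytic, where $\cZ$ is the ideal of asymptotic density zero sets. In particular it is not Borel, which answers a question of the same authors.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
\subsection{Sumsets and irreducibility}
A \emph{nontrivial sumset} is a set of the form $B+C:=\{b+c: b\in B, c\in C\}$, where $B$ and $C$ are subsets of the nonnegative integers $\N$ with at least two elements each. Wirsing \cite{Wirsing} proved that almost no subset of $\N$ can be turned into a nontrivial sumset by finitely many changes. We are interested in how many changes can be allowed before a typical set, in the sense of measure or of category, becomes a sumset.

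The allowed changes are described by an \emph{ideal} $\I$ on $\N$, that is, a nonempty subfamily of $\Pn$ closed under subsets and finite unions. As in \cite{Leonetti,BL}, the family of \emph{$\I$-irreducible} sets is
$$
\Sigma(\I):=\{A\subseteq\N: A\sd S\notin\I \text{ for every nontrivial sumset } S\}.
$$
It decreases as $\I$ increases. Write $A(n):=A\cap[0,n]$, and let
$$
\ld(A):=\liminf_{n\to\infty}\frac{|A(n)|}{n}
$$
be the lower density of $A$. We denote by $\Fin$ the ideal of finite sets, by $\cZ$ the ideal of sets with $|A(n)|=o(n)$, and by $\cZ_-$ the family of sets with $\ld(A)=0$, which is not an ideal.

Let $(w_n)_{n\ge0}$ be positive weights whose partial sums $W(n):=\sum_{k\le n}w_k$ satisfy $W(n)\to\infty$ and $w_n=o(W(n))$. The associated \emph{Erd\H{o}s--Ulam ideal} is
$$
\cZ_w:=\Big\{A\subseteq\N: \sum\nolimits_{k\in A(n)}w_k=o(W(n))\Big\}.
$$
It is $F_{\sigma\delta}$, hence analytic. If the weights are nonincreasing, then the identity $\sum_{k\in A(n)}w_k=|A(n)|w_n+\sum_{t<n}|A(t)|(w_t-w_{t+1})$ shows that
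\begin{equation}\label{eq:sandwich}
\cZ\subseteq\cZ_w\subseteq\cZ_-.
\end{equation}

\subsection{Topological and measure framework}
We view $(\Pn,\sd)$ as the compact group $(\Z/2\Z)^\N$, and write $\lambda$ for its completed Haar probability measure. Analytic subsets of $\Pn$ are measurable and have the Baire property. By the zero-one laws, an analytic set which is invariant under finite modifications is therefore meager or comeager, and has measure $0$ or $1$.

A set $\mathcal S\subseteq\Pn$ is \emph{complete coanalytic} if it is coanalytic and every coanalytic subset of a zero-dimensional Polish space is a continuous preimage of $\mathcal S$. Such a set is not analytic, hence not Borel. For a coanalytic $\mathcal S$, it is enough to obtain as a continuous preimage the set of trees on $\N$ with no infinite branch \cite[Theorem 27.1]{Kechris}. We refer to \cite{Kechris} for all these facts.

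\section{Main results}
Leonetti \cite{Leonetti} proved that $\lambda(\Sigma(\cZ))=1$ and asked whether $\Sigma(\cZ)$ is comeager. Bienvenu and Leonetti answered with the following result \cite[Theorem 2.2]{BL}.

\begin{thm}\label{thm:BL}
If the weights $(w_n)$ are nonincreasing, then $\Sigma(\cZ_w)$ is comeager.
\end{thm}

By \eqref{eq:sandwich}, all members of these ideals have lower density zero. Our main result applies to arbitrary analytic ideals, and allows members of positive lower density.

\begin{thm}\label{thm:main}
Let $\I$ be an analytic ideal such that $\ld(D)<1/3$ for every $D\in\I$. Then $\Sigma(\I)$ is comeager and $\lambda(\Sigma(\I))=1$.
\end{thm}

The lower densities are not required to be bounded away from $1/3$. For ideals contained in $\cZ_-$, the measure statement is due to Bienvenu and Leonetti \cite[Proposition 3.3]{BL}. The proof of Theorem \ref{thm:BL} uses one set which is far from all sumsets. We use instead finitely many sets at once, and bound from below the \emph{union} of the errors made in approximating them.

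Analyticity cannot be dropped, or even replaced by the Baire property: the ideal constructed in \cite[Theorem 2.5]{BL} is meager and contained in $\cZ_-$, yet its irreducible sets are not comeager. The density hypothesis is optimal as well.

\begin{prop}\label{prop:sharp}
Let $w_n:=2^{-n}$ if $3\mid n$, and $w_n:=1$ otherwise. Then every member of $\cZ_w$ has upper density at most $1/3$, and $\Sigma(\cZ_w)=\emptyset$.
\end{prop}

This example also shows that the constant is sharp in the next criterion, which needs no monotonicity.

\begin{cor}\label{cor:weights}
If $0<w_n\le1$ for all $n$ and $\limsup_n W(n)/n>2/3$, then $\Sigma(\cZ_w)$ is comeager and has full measure.
\end{cor}

For an $F_\sigma$ ideal containing $\Fin$, the family $\Sigma(\I)$ is empty or comeager \cite[Theorem 2.6]{BL}. It is natural to hope for the same dichotomy for all Erd\H{o}s--Ulam ideals, with no hypothesis on the weights. We show that it fails.

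\begin{thm}\label{thm:nodichotomy}
There is an Erd\H{o}s--Ulam ideal $\cZ_w$ such that $\Sigma(\cZ_w)$ is meager and $\lambda(\Sigma(\cZ_w))=1$.
\end{thm}

This disagreement between measure and category was observed in \cite[Remark 3.5]{BL} for the family $\cZ_-$, which is itself comeager.

We turn to descriptive complexity. For nonincreasing weights, $\Sigma(\cZ_w)$ is coanalytic and not $F_{\sigma\delta}$ \cite[Proposition 2.3 and Theorem 2.10]{BL}, and \cite[Question 2.9]{BL} asks whether $\Sigma(\cZ)$ is Borel. Other non-Borel families of additive origin were found by Schmerl \cite{Schmerl}, for difference sets, and by Li and Su \cite{LiSu}, for infinite sumsets in random sets.

\begin{thm}\label{thm:complete}
Let $\I$ be an analytic ideal with $\cZ\subseteq\I\subseteq\cZ_-$. Then $\Sigma(\I)$ is complete coanalytic.
\end{thm}

In view of \eqref{eq:sandwich}, this settles the question.

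\begin{cor}
If the weights $(w_n)$ are nonincreasing, then $\Sigma(\cZ_w)$ is complete coanalytic. In particular, $\Sigma(\cZ)$ is not Borel.
\end{cor}

Theorem \ref{thm:main} is the best possible criterion in terms of a bound on lower densities, but we do not obtain a characterization.

\begin{question}
For which weights $(w_n)$ is $\Sigma(\cZ_w)$ comeager?
\end{question}

\section{Proofs}

All intervals are intervals of integers. For $D\subseteq\N$ and $t,z\in\N$, put
$$
D-t:=\{x\in\N: x+t\in D\}\quad\text{and}\quad \nu_D(z):=|\{(u,v)\in D^2: u+v=z\}|.
$$
Let $H$ be the binary entropy function. For $0<t\le1/2$, the interval $[0,n]$ has at most $2^{H(t)(n+1)}$ subsets of size at most $tn$. We also use the bounded differences inequality \cite{McDiarmid}: if $\Phi$ is a function of $N$ independent bits, and changing one bit changes $\Phi$ by at most $c$, then
\begin{equation}\label{eq:mcd}
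\forall u>0,\qquad \mathbb P(|\Phi-\mathbb E\Phi|\ge u)\le 2\exp\big(-2u^2/(Nc^2)\big).
\end{equation}
Set $\eta:=10^{-16}$, and fix an integer $\kappa\ge10$ such that $H(5/\kappa)\le\eta/100$.

We call a family $\K\subseteq\Pn$ \emph{thin} if there are finitely many sets $P_1,\dots,P_k\subseteq\N$ such that
\begin{equation}\label{eq:thin}
\forall X\subseteq\N,\ \forall S_1,\dots,S_k\in\K,\qquad \ld\Big(\bigcup_{i=1}^k (X\sd P_i\sd S_i)\Big)\ge\frac13 .
\end{equation}
Our first aim is to cover the nontrivial sumsets by countably many thin compact families. The case of a finite summand refines the argument with isolated points in \cite{Leonetti,BL}.

\begin{lem}\label{lem:finite}
If $B\subseteq\N$ is finite and $|B|\ge2$, then $\K_B:=\{B+C: C\subseteq\N\}$ is thin.
\end{lem}

\begin{proof}
Put $L:=\max B$, and let $P_1,\dots,P_k$ be all the subsets of $\N$ with period $2L+1$. Fix $X$ and $S_1,\dots,S_k\in\K_B$, and let $D$ be the union in \eqref{eq:thin}.

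Let $x\ge L$ with $x\notin D$. There is $i$ such that $(X\sd P_i)\cap[x-L,x+L]=\{x\}$. Then $x\in S_i$, so $x\in t+B\subseteq S_i$ for some $t\in[0,x]$. The other points of $t+B$ are not in $X\sd P_i$, so they belong to $D$. Hence $(t+B)\setminus D=\{x\}$, and $t$ determines $x$. Moreover, if $b,b'$ are two fixed distinct elements of $B$, then $t\in(D-b)\cup(D-b')$. Therefore
$$
n+1-L-|D(n)|\le 2|D(n+L)|
$$
for all $n$, which gives $\ld(D)\ge1/3$.
\end{proof}

When both summands are large, we will show that a small error set is, up to a translation, closed under popular sums. The next lemma describes such sets.

\begin{lem}\label{lem:popular}
Let $n$ be sufficiently large and put $L:=\lfloor n/100\rfloor$. Suppose that $D\subseteq[0,n]$ satisfies $|D(L)|\ge0.3L$ and contains every $z\in[0,n]$ with $\nu_D(z)\ge\eta n$. Then, for some $d\in\{1,2,3\}$, all multiples of $d$ in $[n/2,n]$ belong to $D$.
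\end{lem}

\begin{proof}
For $t\in\N$, let $e(t)$ be the number of $x\in D$ with $x+t\in[0,n]\setminus D$. Distinguishing whether $x+t\in D$ or not, we get $e(t+t')\le e(t)+e(t')$. Also,
$$
\sum_{t\in D}e(t)=\sum_{z\in[0,n]\setminus D}\nu_D(z)\le\eta n(n+1).
$$
Hence the set $Q:=\{t\in D\cap[1,L]: e(t)\le10^{-8}n\}$ satisfies
$$
|Q|\ge 0.3L-1-10^{-8}(n+1)>n/400\ge L/4.
$$
It follows that $d:=\gcd Q\le3$ and that $a:=\max Q>n/400$.

The image $\bar Q$ of $Q$ in $\Z/a\Z$ has more than $a/4$ elements, contains $0$, and generates $\Gamma:=d\Z/a\Z$. We claim that its sevenfold sumset $7\bar Q$ equals $\Gamma$. Otherwise, the stabilizer $K$ of $7\bar Q$ is a proper subgroup of $\Gamma$, so $|\bar Q+K|\ge2|K|$. Kneser's theorem \cite[Chapter 4]{Nathanson} gives the first inequality in
$$
|7\bar Q|\ge7|\bar Q+K|-6|K|\ge4|\bar Q+K|>a,
$$
which is absurd. Thus each multiple $t$ of $d$ in $[7L,n]$ is the sum of seven elements of $Q$ and at most $400$ copies of $a$. In particular, $e(t)\le407\cdot10^{-8}n$.

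Let $M$ be the set of multiples of $d$ in $[8L,n]\setminus D$. If $z\in M$ and $x\in Q$, then $t:=z-x$ is as above, and $x$ is counted by $e(t)$. Hence $|M||Q|\le407\cdot10^{-8}n^2$, so that $|M|\le n/500$. Finally, let $z\in[n/2,n]$ be a multiple of $d$. The interval $[8L,z-8L]$ contains at least $n/10$ multiples $u$ of $d$, and all but at most $2|M|$ of them satisfy $u,z-u\in D$. So $\nu_D(z)\ge\eta n$, and $z\in D$.
\end{proof}

In the next two statements, $F,G\subseteq\N$ are fixed sets with $\kappa$ elements. Given $n$ and $D\subseteq[0,n]$, we say that $A\subseteq[0,n]$ is \emph{$D$-typical} if, whenever $B\supseteq F$ and $C\supseteq G$ satisfy $(A\sd(B+C))(n)\subseteq D$, the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:size} $|D|\ge0.31n$;
\item\label{it:pop} for more than half of the pairs $(f,g)\in F\times G$, the set $B+C$ contains every $y\in[0,n]$ with $\nu_D(y+f+g)\ge\eta n/2$.
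\end{enumerate}
The count below is in the spirit of the enumeration of sumsets in \cite{GR,AGU}. In our setting, translates of $D$ approximately contain the two summands.

\begin{lem}\label{lem:typical}
There is $\delta>0$ such that, for all large $n$ and all $D\subseteq[0,n]$ with $|D|\le n/3$, a uniformly random $A\subseteq[0,n]$ is $D$-typical with probability at least $1-2^{-\delta n}$.
\end{lem}

\begin{proof}
Put $E:=[0,n]\setminus D$ and
$$
\Phi_F(A):=\sum_{t=0}^n|(t+F)\cap E|\cdot\mathbf 1\{(t+F)\cap E\subseteq A\}.
$$
Since $j2^{-j}\le1/2$ for $j\in\N$, we have $\mathbb E\Phi_F\le(n+1)/2$. One coordinate of $A$ affects $\Phi_F$ by at most $\kappa^2$. By \eqref{eq:mcd}, we have $\Phi_F(A),\Phi_G(A)\le n$ outside an event whose probability is exponentially small in $n$, uniformly in $D$.

Assume these two bounds, and let $B\supseteq F$ and $C\supseteq G$ be such that $B+C$ agrees with $A$ on $E$. Then $(t+F)\cap E\subseteq A$ for all $t\in C$, so
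$$
\sum_{f\in F}|(C+f)\cap E|\le\Phi_F(A)\le n.
$$
Hence at least three quarters of the $f\in F$ satisfy $|(C+f)\cap E|\le4n/\kappa$. The same applies to $B$ and $G$. For large $n$, it follows that at least $9/16$ of the pairs $(f,g)$ satisfy
\begin{equation}\label{eq:tame}
|B(n)\setminus(D-g)|\le5n/\kappa\qquad\text{and}\qquad|C(n)\setminus(D-f)|\le5n/\kappa.
\end{equation}

For given $(f,g)$, at most $4^{|D|}2^{\eta n/10}$ pairs $(B(n),C(n))$ satisfy \eqref{eq:tame}, by the choice of $\kappa$. Each of them determines $(B+C)\cap E$, which equals $A\cap E$ with probability at most $2^{|D|-n}$. If $|D|<0.31n$, the probability that this happens for some $(f,g)$ and some such pair is at most $\kappa^2\,2^{-0.07n+\eta n/10}$. This deals with \ref{it:size}.

For \ref{it:pop}, fix $(f,g)$ and $y\in[0,n]$ with $\nu_D(y+f+g)\ge\eta n/2$. There are at least $\eta n/2-f-g\ge\eta n/3$ pairs $(u,v)\in(D-g)\times(D-f)$ with $u+v=y$. Their first coordinates are distinct, and so are their second coordinates. If $y\notin B+C$, none of them has both $u\in B$ and $v\in C$. Hence at most
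$$
(3/4)^{\eta n/3}\,4^{|D|}\,2^{\eta n/10}\le4^{|D|}\,2^{-\eta n/40}
$$
pairs $(B(n),C(n))$ satisfy \eqref{eq:tame} and $y\notin B+C$. Since $3|D|\le n$, the probability that $A$ agrees on $E$ with such a sumset, for some $f$, $g$ and $y$, is at most $\kappa^2(n+1)2^{-\eta n/40}$. Outside the three exceptional events, $A$ is $D$-typical.
\end{proof}

\begin{prop}\label{prop:large}
The family $\K_{F,G}:=\{B+C: F\subseteq B\subseteq\N,\ G\subseteq C\subseteq\N\}$ is thin.
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:typical} and an integer $k>2/\delta$. Choose $P_1,\dots,P_k$ independently according to $\lambda$, and put $P_{k+i}:=\N\setminus P_i$. Let $n$ be large, and fix $X,D\subseteq[0,n]$ with $|D|\le n/3$. With probability at least $1-(2\cdot2^{-\delta n})^k$,
\begin{equation}\label{eq:goodi}
\text{there is $i\le k$ such that $(X\sd P_i)(n)$ and $(X\sd P_{k+i})(n)$ are $D$-typical.}
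\end{equation}
There are at most $4^{n+1}$ pairs $(X,D)$. By the Borel--Cantelli lemma, we can fix the sets $P_i$ so that \eqref{eq:goodi} holds for all large $n$ and all these pairs.

Now let $X\subseteq\N$ and $S_1,\dots,S_{2k}\in\K_{F,G}$ be arbitrary. Put
$$
D:=\bigcup_{i=1}^{2k}(X\sd P_i\sd S_i)\qquad\text{and}\qquad\alpha:=\ld(D),
$$
and suppose that $\alpha<1/3$. Let $n\to\infty$ along a sequence with $|D(n)|/n\to\alpha$, and apply \eqref{eq:goodi} to $X(n)$ and $D(n)$. By \ref{it:size}, we have $\alpha\ge0.31$. By \ref{it:pop}, some pair $(f,g)$ works for both $S_i$ and $S_{k+i}$. Every integer lies outside one of the sets $X\sd P_i$ and $X\sd P_{k+i}$, so $S_i\cap S_{k+i}\subseteq D$. With $s:=f+g$, which is bounded, we obtain
$$
\forall y\in[0,n],\qquad \nu_{D(n)}(y+s)\ge\eta n/2\ \Longrightarrow\ y\in D.
$$

Put $n':=n-s$ and $D':=D(n)-s$. If $z\in[0,n']$ and $\nu_{D'}(z)\ge\eta n'$, then $\nu_{D(n)}(z+2s)\ge\eta n/2$, so $z\in D'$. As $\alpha>0.3$, Lemma \ref{lem:popular} applies to $D'$ and $n'$. It shows that $D$ has at least $n/6-O(1)$ elements in $(n/2,n]$. Hence
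$$
\alpha n+o(n)=|D(n)|\ge\frac{\alpha n}2+\frac n6-o(n),
$$
which contradicts $\alpha<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ideal generated by $\I\cup\Fin$ satisfies the same hypotheses, so we may assume that $\Fin\subseteq\I$. The countably many families $\K_B$ and $\K_{F,G}$ above cover the nontrivial sumsets. They are compact, because $(B,C)\mapsto B+C$ is continuous. Let $\K$ be one of them. It suffices to prove that
$$
\mathcal A:=\{S\sd D: S\in\K,\ D\in\I\}
$$
is meager and null.

The set $\mathcal A$ is analytic and invariant under finite modifications. If it is not both meager and null, then it is comeager or has full measure. Take $P_1,\dots,P_k$ witnessing that $\K$ is thin. In either case, the translates of $\mathcal A$ by these sets have a common point $X$. So there are $S_1,\dots,S_k\in\K$ such that $X\sd P_i\sd S_i\in\I$ for all $i$. The union of these sets belongs to $\I$ and has lower density at least $1/3$, a contradiction.
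\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We have $\cZ_w=\{D\subseteq\N: D\setminus3\N\in\cZ\}$, which gives the first claim. Given $A\subseteq\N$, let
$$
C:=\{0,1\}\cup\{3k: 3k+1\in A\}\cup\{3k+2: 3k+2\in A\}.
$$
Then $A\sd(\{0,1\}+C)\subseteq3\N\cup\{1,2\}$, so $A\notin\Sigma(\cZ_w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
If $D\in\cZ_w$, then $W(n)\le n-|D(n)|+o(n)$. Hence $\ld(D)\le1-\limsup_nW(n)/n<1/3$, and Theorem \ref{thm:main} applies.
\end{proof}

Both remaining proofs use the fact that a sum of two sparse sets approximates a random set no better than the empty set does. This is a variant of \cite[Lemma 3.1(ii)]{BL}; see also the proof of \cite[Theorem 1.5]{Leonetti}.

\begin{lem}\label{lem:sparse}
Fix $E\subseteq\N$. Almost every $X\subseteq\N$ has the following property. For each $\gamma>0$ there is $\varepsilon>0$ such that, for all large $n$ and all $B,C\subseteq\N$ with $|B(n)|,|C(n)|\le\varepsilon n$, the set $R:=(B+C)\cap E(n)$ satisfies
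\begin{equation}\label{eq:sparse1}
|R\cap X|\le|R\setminus X|+\gamma n,
\end{equation}
and consequently
\begin{equation}\label{eq:sparse2}
|X\cap E(n)|\le|(X\sd(B+C))\cap E(n)|+\gamma n.
\end{equation}
\end{lem}

\begin{proof}
It is enough to treat a fixed rational $\gamma$. By \eqref{eq:mcd}, a given $R\subseteq[0,n]$ violates \eqref{eq:sparse1} with probability at most $2e^{-\gamma^2n/4}$. There are at most $2^{2H(\varepsilon)(n+1)}$ sets $R$ to consider, so the Borel--Cantelli lemma applies if $\varepsilon$ is small. Adding $|(X\cap E(n))\setminus R|$ to both sides of \eqref{eq:sparse1} gives \eqref{eq:sparse2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodichotomy}]
Congruences in this proof are modulo $2$. Partition $\N$ into consecutive intervals, called \emph{blocks}, so that a block starting at $t$ has $\lceil\log(t+2)\rceil$ elements. Let $\sigma:\N\to\{0,1\}$ be constant on each block; it will be chosen at random below. Let $h(x)$ be the distance from $x$ to the nearest square, and define
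$$
E:=\{x\in\N: x\equiv\sigma(x)\}\qquad\text{and}\qquad w_x:=\mathbf 1_E(x)+2^{-h(x)}\sqrt{x+1}.
$$
The set $E$ has density $1/2$, $W(n)\asymp n$, and $w_n=O(\sqrt n)$. So $\cZ_w$ is an Erd\H{o}s--Ulam ideal. The sum of $2^{-h(x)}\sqrt{x+1}$ over the $x\le n$ with $h(x)>L$ is $O(2^{-L}n)$. Hence
\begin{equation}\label{eq:member}
D\in\cZ_w\iff D\cap E\in\cZ\ \text{ and }\ \{k\in\N: k^2+j\in D\}\in\cZ\text{ for all }j\in\Z.
\end{equation}

\medskip

\emph{$\Sigma(\cZ_w)$ is meager for every $\sigma$.} The sets $A$ which contain $[b,e^{b^2}]$ for infinitely many odd $b$ form a dense $G_\delta$. Fix such a set $A$, and choose odd integers $b_1,b_2,\dots$ with this property and with $b_{i+1}\ge2b_i$. Put $B:=\{0,b_1,b_2,\dots\}$. For $k\ge1$, let $\beta_k$ be the largest element of $B$ not exceeding $\sqrt{\log k}$, so that $\beta_k\to\infty$. Let $C$ be the union of the sets
$$
C':=\{c\in A\cap E: c\ge1,\ h(c)>\log c\},\qquad C_k:=\{a-\beta_k: a\in A,\ |a-k^2|\le\beta_k/4\}\quad(k\ge1).
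$$
Then $C$ is infinite. Put $S:=B+C$. As $S$ contains $C'$ and all the sets $\beta_k+C_k$, it follows from \eqref{eq:member} that $A\setminus S\in\cZ_w$.

Let $x=b+c\in S\setminus A$ be large, with $b\in B$ and $c\in C$. Since $x\ge b$ and $x\notin A$, we have $b\le\sqrt{\log x}$. Suppose first that $c\in C'$. Then $b\ne0$, so $b$ is odd, and $h(x)\ge\log c-\sqrt{\log x}$. If $x\in E$, then $x$ and $c$ lie in different blocks, so $x$ is among the first $\sqrt{\log x}$ elements of its block. Suppose next that $c\in C_k$. Then $b\ne\beta_k$, so $|b-\beta_k|\ge\beta_k/2$, and
$$
\beta_k/4\le|x-k^2|=h(x)\le2\sqrt{\log x}.
$$
Thus $(S\setminus A)\cap E\in\cZ$, and $h(x)\to\infty$ as $x\to\infty$ in $S\setminus A$. By \eqref{eq:member}, we get $A\sd S\in\cZ_w$.

\medskip

\emph{Properties of a random pair $(\sigma,X)$.} Let the values of $\sigma$ on the blocks and the coordinates of $X\subseteq\N$ be independent fair bits. Write $\ell=\ell(n):=\lceil\log(2n+2)\rceil$. Blocks meeting $[0,2n]$ have at most $\ell$ elements and, for large $n$, blocks meeting $[\sqrt n,\infty)$ have at least $\ell/3$ elements. We claim that the following hold almost surely.
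\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $X$ is normal, $X\cap E$ has density $1/4$, and the conclusion of Lemma \ref{lem:sparse} holds. For each $L$, the integers $k$ with $X\cap[k^2-L,k^2+L]=\{k^2\}$ have positive density.
\item\label{it:b} For each $r$, uniformly over the sets $F\subseteq[0,n]$ consisting of $r$ points at mutual distances at least $\ell$,
$$
|\{t\in[0,n]:(t+F)\cap E\subseteq X\}|=(3/4)^rn+o(n).
$$
\item\label{it:c} For each $r$ and each finite $G\subseteq\N$, there is $\theta>0$ with the following property. Let $n$ be large, with $n\not\equiv b$ for all $b\in G$, and let $F\subseteq[0,n]$ be covered by $r$ intervals with $\ell$ elements. Then at least $\theta n$ integers $x\in X\cap E(n)$ satisfy
\begin{equation}\label{eq:witness}
\sigma(x-b)\equiv x\ \text{ for all }b\in F(x),\qquad x+n-b\in E\setminus X\ \text{ for all }b\in G.
\end{equation}
\end{enumerate}
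Item \ref{it:a} follows from the law of large numbers and Lemma \ref{lem:sparse}, after conditioning on $\sigma$. In \ref{it:b}, the points of $t+F$ lie in different blocks, so each $t$ is counted with probability $(3/4)^r$.

In \ref{it:c}, discard the $o(n)$ integers $x\in F+[0,\sqrt n]$. For any other $x\le n$, the points $x-b$ with $b\in F(x)$ meet at most $4r$ blocks. So \eqref{eq:witness} and the condition $x\in X\cap E$ prescribe at most $4r+2|G|+2$ bits. These prescriptions are consistent: we require $\sigma\equiv x$ on some blocks meeting $[0,x]$, and $\sigma\equiv x+1$ on the blocks of the points $x+n-b$, which lie beyond $x+\ell$. Hence the expected count is at least $2^{-4r-2|G|-2}n-o(n)$.

Both counts depend on $O(n)$ bits, and one bit affects them by $O(\log^2n)$. By \eqref{eq:mcd}, for large $n$ they deviate from their means by $n^{2/3}$ with probability at most $\exp(-n^{1/4})$. There are $n^{O(1)}$ choices of $F$, so the Borel--Cantelli lemma proves the claim.

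By Fubini's theorem, we can fix $\sigma$ such that almost every $X$ satisfies \ref{it:a}--\ref{it:c}. It remains to prove that every such $X$ belongs to $\Sigma(\cZ_w)$. Suppose instead that $D:=X\sd(B+C)\in\cZ_w$, where $|B|,|C|\ge2$.

\medskip

\emph{The structure of $B$ and $C$.} If $B\subseteq[0,L]$, then $D$ meets $[k^2-L,k^2+L]$ for every $k$ as in \ref{it:a}, contrary to \eqref{eq:member}. So $B$ is infinite, and likewise $C$. By \eqref{eq:sparse2} with $\gamma=1/8$, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:onelarge}
\max\{|B(n)|,|C(n)|\}>\varepsilon n\qquad\text{for all large }n.
\end{equation}
Fix $r$ with $(3/4)^r<\varepsilon$. If $B(n)$ contains a set $F$ as in \ref{it:b}, then $(t+F)\cap E\subseteq X$ for all but at most $r|(D\cap E)(2n)|=o(n)$ elements $t\in C(n)$, and so $|C(n)|\le\varepsilon n$ if $n$ is large. Hence, for large $n$, the inequality $|C(n)|>\varepsilon n$ implies that $B(n)$ is covered by $r$ intervals with $\ell$ elements. Then $|B(n+1)|\le r\ell+1$, and \eqref{eq:onelarge} gives $|C(n+1)|>\varepsilon(n+1)$. By symmetry and induction, we may assume that for all large $n$ we have $|C(n)|>\varepsilon n$ and $B(n)$ has such a cover. In particular, $B\in\cZ$.

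For $p\in\{0,1\}$, put $C^p:=\{t\in C:\sigma(t)\equiv t+p\}$. Let $F$ be a finite set of elements of $B$ of parity $p$. For all $t\in C^p$ outside a set of density zero, $t+F$ lies in the block of $t$ and avoids $D\cap E$, so that $t+F\subseteq E\cap X$. By normality, $C^p$ has upper density at most $2^{-|F|}$. Since $C=C^0\cup C^1\notin\cZ$, exactly one parity $p$ occurs infinitely often in $B$, and $C^p\in\cZ$ for this $p$. As $((B+C^p)\cap E)\setminus X\subseteq D\cap E$, inequality \eqref{eq:sparse1} with $\gamma\to0$ yields
\begin{equation}\label{eq:negligible}
(B+C^p)\cap E\cap X\in\cZ.
\end{equation}

\medskip

\emph{Conclusion.} Let $G$ be the finite set $\{b\in B: b\not\equiv p\}$. Take a large $n\in B\setminus G$, put $F:=B(n)\setminus G$, and let $x\in X\cap E(n)$ satisfy \eqref{eq:witness}. If $x\notin B+C$, then $x\in D\cap E$. Otherwise write $x=b+t$ with $b\in B$ and $t\in C$. If $b\in G$, then $x+n-b=n+t\in D\cap E$. If $b\in F$, then $\sigma(t)\equiv x\equiv t+p$, so $x$ lies in the set \eqref{eq:negligible}. Each case occurs for only $o(n)$ integers $x$, which contradicts \ref{it:c}.
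\end{proof}

For Theorem \ref{thm:complete}, we need to know in advance where the members of $\I$ are sparse. The next lemma plays the role of \cite[Lemma 3.4]{BL}.

\begin{lem}\label{lem:scales}
Let $\I\subseteq\cZ_-$ be an analytic ideal. There is $\rho:\N\to\N$ with $\rho(x)\ge x$ such that
$$
\forall D\in\I,\qquad\lim_{x\to\infty}\ \min_{x\le n\le\rho(x)}\frac{|D(n)|}{n}=0.
$$
\end{lem}

\begin{proof}
Let $\mathcal J$ consist of all subsets of the sets $[0,j]\cup\{n:|D(n)|>n/j\}$, where $D\in\I$ and $j\ge1$. Then $\mathcal J$ is an analytic ideal, $\Fin\subseteq\mathcal J$, and $\N\notin\mathcal J$. By \cite[Theorem 21]{Talagrand}, for every proper ideal which contains $\Fin$ and has the Baire property, there is a partition of $\N$ into finite intervals such that no member of the ideal contains infinitely many of them. Take such a partition for $\mathcal J$, and let $\rho(x)$ be the right endpoint of its first interval contained in $[x,\infty)$.
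\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
The complement of $\Sigma(\I)$ is a continuous image of the analytic set $\I\times\{(B,C):|B|,|C|\ge2\}$, so $\Sigma(\I)$ is coanalytic. We construct a continuous map $T\mapsto A_T$ from trees on $\N$ to $\Pn$ such that
\begin{equation}\label{eq:reduction}
T\text{ has an infinite branch}\iff A_T\notin\Sigma(\I).
\end{equation}

Take $\rho$ from Lemma \ref{lem:scales}. Put $b_0:=0$ and $b_1:=10$. For $m\ge1$, choose a multiple $b_{m+1}$ of $b_m$ with $b_{m+1}\ge\rho(b_m^3)$, and set
$$
J_m:=[b_m^2,b_{m+1}^2)\qquad\text{and}\qquad q_m:=b_{m+1}.
$$
Fix integers $g_m\in[1,m]$ such that every positive integer occurs infinitely often in $(g_m)$. Fix $X\subseteq\N$ such that, for every $q\ge1$, the set $X\cap q\N$ has density $1/(2q)$ and Lemma \ref{lem:sparse} holds with $E=q\N$. Finally, enumerate $\N^{<\N}$ without repetitions as $s_1,s_2,\dots$, listing each sequence after its proper initial segments. Thus $s_1$ is the empty sequence.

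Given a tree $T$ and $j\ge1$, write $i\prec j$ if $s_j\in T$ and either $i=0$ or $s_i$ is a proper initial segment of $s_j$. For $j,g\ge1$, define the sets of integers
$$
Z_j:=\{b_i-b_j: i\prec j\}\qquad\text{and}\qquad V_g:=\big(Z_1\cup\dots\cup Z_g\cup\{b_g\}\big)+q_g\Z.
$$
Note that $Z_j\subseteq[-b_j,b_{j-1}-b_j]$ and that $V_g\cap q_g\Z=\emptyset$. Put
$$
A^g:=(V_g\cap\N)\cup(X\cap q_g\N)\qquad\text{and}\qquad A_T:=\bigcup_{m\ge1}(A^{g_m}\cap J_m).
$$
The set $A^g$ depends only on $T\cap\{s_1,\dots,s_g\}$, so the map $T\mapsto A_T$ is continuous.

\medskip

\emph{From a branch to a sumset.} Suppose that $T$ has an infinite branch. Let $L$ be the set of indices of its finite initial segments, so that $1\in L$, and put
$$
B:=\{b_i: i\in L\}\qquad\text{and}\qquad B_g:=\{b_i: i\in L,\ i>g\}\subseteq q_g\N.
$$
Lorentz \cite{Lorentz} proved that, for every infinite $U\subseteq\N$, there is $U'\in\cZ$ such that $U+U'$ is cofinite. So we can choose $Y_g\in\cZ$ with $B_g+Y_g$ cofinite. Taking the union of sufficiently far tails of these sets, we obtain $Y\in\cZ$ such that $Y_g\setminus Y$ is finite for all $g$. Since $B\in\cZ$, each set $B_g+Y$ has density $1$.

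Fix $g\ge1$, let $j:=\max(L\cap[1,g])$, and define
$$
C^g:=\big((X\cap q_g\N)-b_j\big)\cup(Y\cap V_g)\qquad\text{and}\qquad\Delta_g:=A^g\sd(B+C^g).
$$
We have $b_i-b_j\in V_g$ for each $i\in L\setminus\{j\}$, because either $i\prec j$ or $b_i\equiv b_0\pmod{q_g}$. Hence the sum of $B$ and the first part of $C^g$ is contained in $A^g$, and contains every positive element of $X\cap q_g\N$. As for the second part, $(B\setminus B_g)+Y\in\cZ$, while $B_g+(Y\cap V_g)=(B_g+Y)\cap V_g$ differs from $V_g\cap\N$ by a set of density zero. Therefore $\Delta_g\in\cZ$.

Moreover, $\Delta_g\subseteq(B\cup\{0\})+(V_g\cup q_g\Z)$ meets at most $(g+2)^3$ residue classes modulo $q_g$, so $|\Delta_g(n)|\le(g+2)^3(n/q_g+1)$. Using this bound for large $g$, and $\Delta_g\in\cZ$ for small $g$, we see that
$$
\varepsilon_m:=\sup\big\{|\Delta_g(n)|/n:\ g\le m,\ n\ge b_m^2\big\}\longrightarrow0\quad\text{as }m\to\infty.
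$$

Let $C:=\bigcup_m(C^{g_m}\cap J_m)$, which is infinite. If $x\in J_m$ lies outside
$$
[b_m^2,b_m^2+b_m)\cup[b_{m+1},b_{m+1}+b_m^2),
$$
then $x-b\in J_m$ for all $b\in B(x)$, so $x\in B+C$ if and only if $x\in B+C^{g_m}$. The union of the excluded intervals has density zero. Thus, for $n\in J_m$,
$$
|(A_T\sd(B+C))(n)|\le b_{m-1}^2+2\varepsilon_mn+o(n)=o(n).
$$
Since $\cZ\subseteq\I$, we conclude that $A_T\notin\Sigma(\I)$.

\medskip

\emph{From a sumset to a branch.} Suppose that $D:=A_T\sd(B+C)\in\I$, where $|B|,|C|\ge2$. By Lemma \ref{lem:scales}, there are $n_m\in[b_m^3,b_{m+1}]$ with $|D(n_m)|=o(n_m)$. Since $A_T$ agrees with $A^{g_m}$ on $[b_m^2,n_m]$, for each fixed $g$ we get
\begin{equation}\label{eq:approx}
|(A^g\sd(B+C))(n_m)|=o(n_m)\qquad\text{as }m\to\infty\text{ with }g_m=g.
\end{equation}
The set $A^g$ is covered by the intervals $[-b_g,0]+kq_g$ and the singletons $\{b_g+kq_g\}$, for $k\in\N$. Any two of these pieces are at distance at least $b_g$.

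If $B$ is finite, choose $g$ with $b_g>\max B$. Then $A^g\sd(B+C)$ has a point at distance less than $b_g$ from each $b_g+kq_g$, contrary to \eqref{eq:approx}. So $B$ is infinite, and likewise $C$.

Since $A^g\cap q_g\N=X\cap q_g\N$, it follows from \eqref{eq:sparse2} and \eqref{eq:approx} that $|B(n_m)|$ and $|C(n_m)|$ cannot both be $o(n_m)$ along $g_m=g$. By symmetry, we may assume that, for infinitely many $g$, it is $|C(n_m)|$ which is not $o(n_m)$.

Let $F\subseteq B$ be finite with $|F|\ge2$, and take such a $g$ with $b_g>\max F$. By \eqref{eq:approx}, all but $o(n_m)$ elements $c\in C(n_m)$ satisfy $c+F\subseteq A^g$. So at least one does, and then $c+F$ lies in a single piece $[-b_g,0]+kq_g$. Hence a translate of $F$ is contained in
$$
Z:=\{0\}\cup\bigcup_{j\ge1}Z_j\subseteq(-\infty,0].
$$
Apply this to $F\cup\{b\}$, where $b\in B$ is large. We obtain a translate of $F$ inside $Z\cap(-\infty,\max F-b]$. The gaps between the intervals $[-b_j,b_{j-1}-b_j]$ tend to infinity, so for large $b$ this translate lies in a single $Z_j$. Thus there are $r_F\in\Z$ and $j_F\ge1$ such that
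\begin{equation}\label{eq:chain}
F+r_F\subseteq\{b_i: i\prec j_F\}.
\end{equation}

The differences $b_i-b_{i'}$ with $i>i'$ are pairwise distinct. Therefore $r_F$ has the same value $r$ for all $F$ containing the two least elements of $B$. It follows that $B+r=\{b_i: i\in L\}$ for some infinite $L\subseteq\N$. By \eqref{eq:chain}, any two sequences $s_i$ with $i\in L\setminus\{0\}$ are initial segments of a common element of $T$. They form an infinite chain in $T$, whose union is an infinite branch. This proves \eqref{eq:reduction}.
\end{proof}

\end{document}
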